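\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exam}[equation]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\begin{abstract}
Let $\xi$ be an algebraic Hecke character of a number field $F$, and let $\pi$ be a cuspidal representation of $\GL_n(\A_F)$ which is regular and algebraic. Raghuram and Shahidi showed that the periods of $\pi$ and of $\pi\otimes\xi$ differ, in a Galois equivariant way, by a power of the Gauss sum of $\xi$. We give a short proof of their theorem. It rests on the observation that, on one connected component of the locally symmetric space, a cusp form and its twist define the same differential form.
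\end{abstract}

\title[Periods and twists]{On the periods of twisted cusp forms on $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{(Primary) 11F67. (Secondary) 11F70, 11F75}

\maketitle

\tableofcontents

\section{Introduction}

The aim of this note is to simplify the proof of the main theorem of Raghuram and Shahidi \cite{RS}, which describes the effect of a twist on the periods of a cusp form on $\GL_n$. These periods govern the critical values of several automorphic $L$-functions, and the theorem accounts for the Gauss sums which appear when those $L$-functions are twisted.

Fix a number field $F$, a regular algebraic cuspidal representation $\pi$ of $\GL_n(\A_F)$, and a signature $\epsilon$ permissible for $\pi$. The finite part $\pi_f$ has a Whittaker model, and also a model in the cohomology of a locally symmetric space. Each has a rational structure, and the period $p^\epsilon(\pi_f)$ is the scalar by which the two differ. The construction goes back to Harder \cite{Harder} and Mahnkopf \cite{Mahnkopf}, and we recall it in \S\ref{sec:definition}. In \S\ref{sec:twist} we prove the following result, which is \cite[Theorem 2.3.1]{RS}.

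\smallskip
\noindent{\bf Theorem~\ref{thm:main}.}
{\it If $\xi$ is an algebraic Hecke character of $F$, with signature $\epsilon_\xi$ and Gauss sum $\gamma(\xi_f)$, then the number
$$
\frac{p^{\epsilon\epsilon_\xi}(\pi_f\otimes\xi_f)}
{\gamma(\xi_f)^{-n(n-1)/2}\,p^{\epsilon}(\pi_f)}
$$
is $\Aut(\C)$-equivariant in $(\pi,\xi)$. In particular it lies in $\Q(\pi_f,\xi_f)$.}
\smallskip

The proof in \cite{RS} builds a twisting map on cohomology and places it in a noncommutative cube, whose vertices are the two models of each of $\pi$, $\pi\otimes\xi$ and their conjugates. Its longest step \cite[Proposition 2.3.6]{RS} shows that this map is Galois equivariant, by following it from cusp forms to smooth functions, then to de Rham cohomology, then to Betti cohomology. The method has since become the standard one for relations of this kind. It is adapted by Grobner and Raghuram \cite[\S5]{GR} to twists of Shalika periods, by Raghuram \cite{Raghuram} to the comparison of different periods, and by Castellano, Chen, Darshan and Raghuram \cite{CCDR} to duality. One may shorten the long step by treating $\xi\circ\det$ as a rational cohomology class, a device found for instance in Januszewski \cite{Januszewski}, and taking cup products. One must then still identify the cup product with the automorphic twist, and go around the cube.

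Our proof uses no twisting map on the cohomology of the locally symmetric space, so both that step and the cube disappear. Since a period is a scalar, it can be read off from one nonzero class on one connected component. On the neutral component, $\pi$ and $\pi\otimes\xi$ have the same coefficient system and give the same differential form. The number in the theorem is therefore the ratio of two equivariant vectors in a single cohomology group; see (\ref{eq:ratio}). What we retain from \cite{RS} are the elementary computations with Gauss sums and Whittaker functions, which are carried out in full below.

The proof occupies about a page, and the subsections before it only set up the statement. We do not need $\xi$ to be unitary. The preprint \cite{RS} also contains an independent study of dihedral modular forms, which is not our subject here.

\section{Periods and their twists}

\subsection{Notation and conventions}
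\label{sec:notation}

Write $\A=F_\infty\times\A_f$ for the ad\`eles of $F$, and put
$$
G=\GL_n/F,\qquad G_\infty=G(F_\infty),\qquad d=n(n-1)/2 .
$$
Let $K_\infty$ be the product of the centre of $G_\infty$ and its standard maximal compact subgroup, and let $\mathfrak g$, $\mathfrak k$ be the Lie algebras of $G_\infty$, $K_\infty$. A superscript $0$ on a group denotes its identity component. A {\it signature} is a character of $K_\infty/K_\infty^0=G_\infty/G_\infty^0$, a group which the determinant identifies with $\pi_0(F_\infty^\times)$. The letter $\iota$ runs over the embeddings $F\to\C$, and $\sigma$ over $\Aut(\C)$. Define $t_\sigma\in\widehat{\Z}^\times\subset\A_f^\times$ by $\sigma(\zeta)=\zeta^{t_\sigma}$ for all roots of unity $\zeta$.

A continuous character $\xi$ of $F^\times\backslash\A^\times$ is {\it algebraic} if
$$
\xi_\infty(x)=\epsilon_\xi(x)\,x^a,\qquad x^a:=\prod_\iota\iota(x)^{a_\iota},
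$$
for a signature $\epsilon_\xi$ and a tuple of integers $a=(a_\iota)$, the {\it type} of $\xi$. (For unitary $\xi$, the sign of $\epsilon_\xi$ at a real place $v$ is just $\xi_v(-1)$.) The conjugate $\xi^\sigma$ has finite part $\sigma\circ\xi_f$, type $(a_{\sigma^{-1}\iota})$ and the same signature. The values of $\xi_f$ generate a number field $\Q(\xi_f)$. If $\phi$ is a function on $G(\A)$, $G_\infty$ or $G(\A_f)$, we write $\xi\phi$ for the function $g\mapsto\xi(\det g)\phi(g)$.

Let $\mathfrak c$ be the conductor of $\xi$, so that the restriction of $\xi_f$ to $\widehat{\cO}_F^\times$ is a character of $(\cO_F/\mathfrak c)^\times$, and let $\mathcal D$ be the different of $F$. Following \cite{RS}, put
$$
\gamma(\xi_f)=\sum_{x\in(\cO_F/\mathfrak c)^\times}\xi_f(x)\,e^{2\pi i\,\mathrm{Tr}_{F/\Q}(xy)},
$$
where $y\in\mathfrak c^{-1}\mathcal D^{-1}$ is chosen to make the sum nonzero, and one $y$ serves for all conjugates of $\xi$. Applying $\sigma$ replaces $x$ by $t_\sigma x$ in the exponential, so that
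\begin{equation}
\label{eq:gauss}
\sigma\bigl(\xi_f(t_\sigma)\,\gamma(\xi_f)\bigr)=\gamma(\xi_f^\sigma).
\end{equation}

For each dominant $\lambda\in\Z^n$ fix a model $M_\lambda$ over $\Q$ of the irreducible representation of $\GL_n$ of highest weight $\lambda$. We realize $M_{\lambda+(k,\dots,k)}=M_\lambda\otimes\det^k$ on the same vector space as $M_\lambda$. For a tuple $\mu=(\mu_\iota)$ of dominant weights, let $\rho_\mu^\vee$ be the representation of $G_\infty$ on $M_\mu^\vee=\bigotimes_\iota(M_{\mu_\iota}^\vee\otimes_\Q\C)$, the action on the factor indexed by $\iota$ being through $\iota$. With $\mu^\sigma=(\mu_{\sigma^{-1}\iota})$, there is a $\sigma$-linear $G(F)$-equivariant bijection
\begin{equation}
\label{eq:coefficients}
\sigma:M_\mu^\vee\longrightarrow M_{\mu^\sigma}^\vee,\qquad
\otimes_\iota\, m_\iota\longmapsto\otimes_\iota\,\sigma(m_{\sigma^{-1}\iota}).
\end{equation}
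Write $\mu+a$ for the tuple $(\mu_\iota+(a_\iota,\dots,a_\iota))$. Passing from $\mu$ to $\mu+a$ multiplies $\rho_\mu^\vee(g)$ by $\det(g)^{-a}$. It changes neither the vector spaces nor the map in (\ref{eq:coefficients}).

For an open compact subgroup $K_f$ of $G(\A_f)$, the $G(F)$-module $M_\mu^\vee$ defines a sheaf $\cM_\mu^\vee$ on
$$
S(K_f)=G(F)\backslash G(\A)/K_\infty^0K_f ,
$$
whose cohomology is computed by $G(F)$-equivariant differential forms with values in $M_\mu^\vee$. As $G_\infty=G(F)G_\infty^0$, every connected component of $S(K_f)$ contains the image of some $g\in G(\A_f)$. The {\it neutral component}, the one containing the image of $1$, is
$$
Y=\Gamma\backslash G_\infty^0/K_\infty^0,\qquad\Gamma=G(F)\cap G_\infty^0K_f .
$$
On $Y$, the sheaf $\cM_\mu^\vee$ is the one attached to the $\Gamma$-module $M_\mu^\vee$. The action of $\sigma$ on cohomology, both of $S(K_f)$ and of $Y$, is by definition induced by the map (\ref{eq:coefficients}) of coefficients. In particular it commutes with the restriction $c\mapsto c|_Y$.

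\subsection{Review of the periods}
\label{sec:definition}

Let $\pi$ be a regular algebraic cuspidal automorphic representation of $G(\A)$, realized on a space $V_\pi$ of cusp forms. Put $b=r_1\lfloor n^2/4\rfloor+r_2d$, where $F$ has $r_1$ real and $r_2$ complex places. The definition of the periods depends on the following standard facts; see \cite[Th\'eor\`eme 3.13, Lemme 3.14 and \S3.5]{Clozel}, and \cite{Borel} for the second one.

\begin{thm}[Borel, Clozel]
\label{thm:standard}
With $\pi$ as above:
\begin{enumerate}
\item There is a unique $\mu$, the weight of $\pi$, for which $H^b(\mathfrak g,K_\infty^0;\pi_\infty\otimes M_\mu^\vee)$ is nonzero. Each signature occurs in this space at most once.
\item The natural map $H^b(\mathfrak g,K_\infty^0;V_\pi^{K_f}\otimes M_\mu^\vee)\to H^b(S(K_f),\cM_\mu^\vee)$ is injective.
\item The conjugate $\pi_f^\sigma$ is the finite part of a unique regular algebraic cuspidal representation $\pi^\sigma$, of weight $\mu^\sigma$. The rationality field $\Q(\pi_f)$ is a number field, over which $\pi_f$ is defined.
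\end{enumerate}
\end{thm}

The signatures occurring in (1) are called {\it permissible}. All of them are permissible if $n$ is even, and exactly one is if $n$ is odd.

Fix a nontrivial character of $F\backslash\A$, and let $W(\pi)=W(\pi_\infty)\otimes W(\pi_f)$ be the corresponding Whittaker model. The Whittaker integral, taken over the upper unipotent subgroup, is a bijection $V_\pi\to W(\pi)$. We write $W\mapsto\phi_W$ for its inverse. The formula
\begin{equation}
\label{eq:whittaker}
(\sigma w)(g)=\sigma\bigl(w(t_{\sigma,n}\,g)\bigr),\qquad
t_{\sigma,n}=\mathrm{diag}(t_\sigma^{1-n},\dots,t_\sigma^{-1},1),
\end{equation}
defines a $\sigma$-linear $G(\A_f)$-equivariant bijection $W(\pi_f)\to W(\pi_f^\sigma)$.

Given a permissible $\epsilon$, choose a generator of the $\epsilon$-eigenline in the space $H^b(\mathfrak g,K_\infty^0;W(\pi_\infty)\otimes M_\mu^\vee)$, and write it as the class of a cocycle:
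$$
{\bf w}(\pi_\infty,\epsilon)=\Bigl[\sum_j\theta_j\otimes w_j\otimes m_j\Bigr],
$$
with $\theta_j\in\bigwedge^b(\mathfrak g/\mathfrak k)^*$, $w_j\in W(\pi_\infty)$ and $m_j\in M_\mu^\vee$. If $\xi$ is algebraic of type $a$, then $u\otimes m\mapsto\xi u\otimes m$ is an isomorphism of $(\mathfrak g,K_\infty^0)$-modules from $W(\pi_\infty)\otimes M_\mu^\vee$ to $W(\pi_\infty\otimes\xi_\infty)\otimes M_{\mu+a}^\vee$, which alters the action of $K_\infty$ by $\epsilon_\xi$. Thus $\pi\otimes\xi$ is regular algebraic of weight $\mu+a$, and $\epsilon\epsilon_\xi$ is permissible for it. As in \cite[\S2.2]{RS}, the generators are required to satisfy
\begin{equation}
\label{eq:generators}
{\bf w}(\pi_\infty\otimes\xi_\infty,\epsilon\epsilon_\xi)=\Bigl[\sum_j\theta_j\otimes\xi w_j\otimes m_j\Bigr].
\end{equation}
(Twisting sends $(\mu,\epsilon)$ to $(\mu+a,\epsilon\epsilon_\xi)$, so the characters $\xi_\infty$ act freely on the pairs $(\pi_\infty,\epsilon)$. One may therefore choose one generator in each orbit, and define the others by (\ref{eq:generators}).)

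For $w\in W(\pi_f)^{K_f}$, let $\cF_{\pi,\epsilon}(w)\in H^b(S(K_f),\cM_\mu^\vee)$ be the image of the class of $\sum_j\theta_j\otimes\phi_{w_j\otimes w}\otimes m_j$. By the usual dictionary \cite[VII.2]{BW}, it is the class of the differential form whose pullback to $G(\A)$ is
\begin{equation}
\label{eq:form}
g\longmapsto\sum_j\phi_{w_j\otimes w}(g)\;\theta_j\otimes\rho_\mu^\vee(g_\infty)m_j ,
\end{equation}
the $\theta_j$ being viewed as left invariant forms. The comparison map $\cF_{\pi,\epsilon}$ commutes with right translation by $G(\A_f)$, and is injective by Theorem~\ref{thm:standard}(2).

\begin{defn}[{\cite[Definition 2.2.5]{RS}}]
\label{def:period}
The {\it periods} are numbers $p^\epsilon(\pi_f)\in\C^\times$, one for each pair $(\pi,\epsilon)$, such that the maps $\cF^0_{\pi,\epsilon}=p^\epsilon(\pi_f)^{-1}\cF_{\pi,\epsilon}$ satisfy
$$
\sigma\bigl(\cF^0_{\pi,\epsilon}(w)\bigr)=\cF^0_{\pi^\sigma,\epsilon}(\sigma w)
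\qquad\text{for all $\sigma$ and all $w\in W(\pi_f)$.}
$$
\end{defn}

What follows holds for any such choice of numbers. The signature on the right is written $\epsilon^\sigma$ in \cite{RS}. It is equal to $\epsilon$, because $K_\infty/K_\infty^0$ acts on the space $S(K_f)$ while $\sigma$ acts on the coefficients, so that the two actions commute.

\subsection{The twisting relation}
\label{sec:twist}

\begin{thm}[Raghuram--Shahidi]
\label{thm:main}
Let $\pi$ be as in \S\ref{sec:definition}, let $\epsilon$ be permissible for $\pi$, and let $\xi$ be any algebraic Hecke character of $F$. Put
$$
Q(\pi,\xi)=\frac{p^{\epsilon\epsilon_\xi}(\pi_f\otimes\xi_f)}
{\gamma(\xi_f)^{-n(n-1)/2}\,p^{\epsilon}(\pi_f)} .
$$
Then:
\begin{enumerate}
\item $\sigma(Q(\pi,\xi))=Q(\pi^\sigma,\xi^\sigma)$ for every $\sigma\in\Aut(\C)$.
\item $Q(\pi,\xi)$ belongs to the compositum $\Q(\pi_f,\xi_f)$ of $\Q(\pi_f)$ and $\Q(\xi_f)$.
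\end{enumerate}
\end{thm}

\begin{proof}
If $\sigma$ is the identity on $\Q(\pi_f,\xi_f)$, then $\pi^\sigma=\pi$ and $\xi^\sigma=\xi$, so (2) is a consequence of (1). We deduce (1) from the following observation.

\begin{lemma}
\label{lem:neutral}
Suppose that $K_f$ fixes $w\in W(\pi_f)$ and that $\xi_f(\det K_f)=1$. Let $\mu$ be the weight of $\pi$ and $a$ the type of $\xi$. Then $M_\mu^\vee$ and $M_{\mu+a}^\vee$ are the same $\Gamma$-module, and
$$
\cF_{\pi,\epsilon}(w)|_Y=\cF_{\pi\otimes\xi,\epsilon\epsilon_\xi}(\xi w)|_Y .
$$
\end{lemma}

\begin{proof}
For $g\in G_\infty^0K_f$ we have $\xi(\det g)=\det(g_\infty)^a$. On $\Gamma$ the left side is $1$, which gives the first assertion. Now replace $(\pi,\epsilon,w)$ by $(\pi\otimes\xi,\epsilon\epsilon_\xi,\xi w)$ in (\ref{eq:form}), using (\ref{eq:generators}). Unipotent matrices have determinant $1$, so $\phi_{\xi w_j\otimes\xi w}=\xi\phi_{w_j\otimes w}$. Thus each cusp form is multiplied by $\xi(\det g)$, while $\rho_\mu^\vee(g_\infty)$ is multiplied by $\det(g_\infty)^{-a}$. On $G_\infty^0K_f$ these factors cancel, and the two differential forms agree on $Y$.
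\end{proof}

Choose $w\neq0$ in $W(\pi_f)$, and then $K_f$ as in the lemma. The class $\cF_{\pi,\epsilon}(w)$ is nonzero, so it is nonzero on the component through some $g\in G(\A_f)$. After replacing $w$ by its right translate by $g$, and $K_f$ by $gK_fg^{-1}$, we may assume that $\cF_{\pi,\epsilon}(w)|_Y\neq0$.

Put $w_\xi=\gamma(\xi_f)^{-d}\,\xi w$. Dividing the identity of the lemma by $p^\epsilon(\pi_f)$ gives an equality of nonzero vectors in $H^b(Y,\cM_\mu^\vee)$:
\begin{equation}
\label{eq:ratio}
\cF^0_{\pi,\epsilon}(w)|_Y=Q(\pi,\xi)\cdot\cF^0_{\pi\otimes\xi,\epsilon\epsilon_\xi}(w_\xi)|_Y .
\end{equation}
Since $\det t_{\sigma,n}=t_\sigma^{-d}$, formulas (\ref{eq:whittaker}) and (\ref{eq:gauss}) show that
$$
\sigma(w_\xi)=\sigma\bigl(\xi_f(t_\sigma)\gamma(\xi_f)\bigr)^{-d}\,\xi^\sigma(\sigma w)=(\sigma w)_{\xi^\sigma}.
$$
Apply $\sigma$ to (\ref{eq:ratio}), recalling that (\ref{eq:coefficients}) is the same map for $\mu$ and for $\mu+a$. By Definition~\ref{def:period} we obtain
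$$
0\neq\cF^0_{\pi^\sigma,\epsilon}(\sigma w)|_Y=
\sigma(Q(\pi,\xi))\cdot
\cF^0_{\pi^\sigma\otimes\xi^\sigma,\epsilon\epsilon_\xi}\bigl((\sigma w)_{\xi^\sigma}\bigr)|_Y .
$$
But $(\pi^\sigma,\xi^\sigma,\sigma w)$ satisfies the hypotheses of the lemma with the same $K_f$, and (\ref{eq:ratio}) for this triple is the last equation with $Q(\pi^\sigma,\xi^\sigma)$ in place of $\sigma(Q(\pi,\xi))$. Hence these two numbers are equal.
\end{proof}

\subsection{Two remarks and an example}

\begin{rem}
The sign of the exponent depends on the convention for Gauss sums. Much of the literature uses a sum $\mathcal G(\xi_f)$ formed with the inverse of the id\`elic character $\xi_f$. It satisfies $\sigma(\mathcal G(\xi_f))=\xi_f^\sigma(t_\sigma)\,\mathcal G(\xi_f^\sigma)$; see for instance \cite{CCDR} or Jin--Liu--Sun \cite{JLS}. Then $\mathcal G(\xi_f)^{-1}$ is nonzero and satisfies (\ref{eq:gauss}), and we have used nothing else about $\gamma(\xi_f)$. So the proof equally gives the theorem with $\mathcal G(\xi_f)^{n(n-1)/2}$ in place of $\gamma(\xi_f)^{-n(n-1)/2}$.
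\end{rem}

\begin{rem}
The value of $b$ plays no part in \S\ref{sec:twist}, nor does the fact that $K_\infty$ contains the whole centre. The argument therefore applies unchanged to the top degree periods considered in \cite{CCDR}, provided that the generators are normalized by (\ref{eq:generators}).
\end{rem}

\begin{exam}[Elliptic modular forms]
Take $F=\Q$ and $n=2$, and let $w$ correspond to a newform $f=\sum a_mq^m$ of weight two. Let $\chi$ be a primitive Dirichlet character modulo $c$, and $\xi$ the associated Hecke character of finite order. Then $\xi_f=\bar\chi$ on $\widehat{\Z}^\times$, and with $y=1/c$ we have $\gamma(\xi_f)=\sum_u\bar\chi(u)e^{2\pi iu/c}$. Lemma~\ref{lem:neutral} says that on the neutral component the vector $\xi w$ gives $f$ again, so that $w_\xi$ gives $\gamma(\xi_f)^{-1}f$. The usual twist of $f$ is a $\Q(\chi)$-linear combination of translates of this last form:
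$$
\sum_m\chi(m)a_mq^m=\sum_{u\bmod c}\bar\chi(u)\,\gamma(\xi_f)^{-1}f(z+u/c).
$$
This classical identity (see \cite[\S3.6]{Shimura}) expresses the integrals of the twist in terms of integrals of $f$, and is a forerunner of the argument above. By working with $\xi w$ instead of a new vector, we avoid the need for such an identity on $\GL_n$.
\end{exam}

\end{document}
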